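\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\Baire}{{\nats^\nats}}
\newcommand{\Cantor}{{2^\nats}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PiCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\PST}{\mathsf{PST}}
\newcommand{\PTT}{\mathsf{PTT}}
\newcommand{\SIL}{\mathsf{SIL}}
\newcommand{\ISig}{\mathsf{I}\Sigma^0_2}
\newcommand{\BSig}{\mathsf{B}\Sigma^0_2}
\newcommand{\E}{\mathrel{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
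\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Perfect sets below the level of $\ACA$:\\ the perfect set theorem and Silver's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The perfect set theorem and Silver's theorem on coanalytic equivalence relations are standard examples of theorems equivalent to $\ATR$ and to $\PiCA$. We show that these equivalences, which hold over $\ACA$, fail over $\RCA$: both theorems are true in an $\omega$-model that does not contain the halting set.

The perfect set theorem, for all Polish spaces, is $\Pi^1_1$-conservative over $\RCA$. The strength of Silver's theorem depends on the space. In Cantor space it is $\Pi^1_1$-conservative, with or without $\Sigma^0_2$ induction, even when it is asserted for all definable equivalence relations. In Baire space, together with the infinite pigeonhole principle, it has exactly the $\Pi^1_1$ consequences of $\PiCA$, although it does not imply weak K\"onig's lemma.
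\end{abstract}

\tableofcontents

\section{Introduction}

By the Cantor-Bendixson theorem, a closed subset of a Polish space is either countable or contains a nonempty perfect set. This paper is about the two best known extensions of that dichotomy.

\begin{theorem}
Let $\X$ be a Polish space.
\begin{enumerate}[(a)]
\item \emph{(Perfect set theorem)} Every uncountable analytic subset of $\X$ has a nonempty perfect subset.
\item \emph{(Silver \cite{Silver})} Every coanalytic equivalence relation on $\X$ with uncountably many classes has a nonempty perfect set of pairwise inequivalent points.
\end{enumerate}
\end{theorem}

We write $\PST$ for (a), $\SIL_\X$ for (b), and $\PTT$ for the perfect tree theorem: a tree on $\nats$ with uncountably many paths has a perfect subtree. As usual in second order arithmetic, a set is \emph{uncountable} if no sequence includes all of its points.

These statements are among the basic examples at the top of the big five. The perfect set theorem is already in Friedman's first list of equivalents of arithmetical transfinite recursion \cite{Friedman}; see \cite{DW} for the history. Over $\ACA$, both $\PST$ and $\PTT$ are equivalent to $\ATR$, and Silver's theorem is equivalent to $\PiCA$ \cite[Theorems V.5.5 and VI.3.6]{Simpson}. They are also commonly listed among the equivalences that hold over $\RCA$, for instance in the summaries \cite[Theorems I.9.4 and I.11.5]{Simpson}.

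The uniform content of the perfect tree theorem was analyzed by Kihara, Marcone and Pauly \cite{KMP}. Cipriani, Marcone and Valenti \cite{CMV} treated closed sets and the Cantor-Bendixson theorem. They found that statements regarded as equivalent in reverse mathematics split into several Weihrauch degrees, and that the degree can depend on whether the space is $\sigma$-compact. Still, even the problem of finding a perfect subset of an uncountable closed subset of $\Cantor$ computes unique choice on Baire space \cite[\S 3.1]{CMV}.

We show that a much larger splitting takes place inside reverse mathematics, over its usual base theory. Let $\SIL^\infty_\X$ be Silver's dichotomy for the equivalence relations on $\X$ defined by arbitrary formulas of second order arithmetic.

\begin{theorem}\label{main}
Neither the perfect set theorem nor Silver's theorem implies $\ACA$ over $\RCA$. More precisely:
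\begin{enumerate}[(i)]
\item $\WKL+\SIL^\infty_\Cantor$ is $\Pi^1_1$-conservative over $\RCA$, and remains so when $\ISig$ is added to both theories. It has an $\omega$-model that omits $\emptyset'$.
\item $\WKL+\PST+\PTT$ is $\Pi^1_1$-conservative over $\RCA$, and has an $\omega$-model that omits $\emptyset'$.
\item $\RCA+\BSig+\SIL_\Baire$ has the same $\Pi^1_1$ theorems as $\PiCA$.
\item $\RCA+\SIL_\Baire$ has an $\omega$-model in which every computable tree with a path has a computable path. In particular, weak K\"onig's lemma fails in it.
\end{enumerate}
\end{theorem}

Table \ref{summary} compares these results with the classical ones. By (i) and (iii), over $\WKL+\ISig$ the passage from Cantor space to Baire space takes Silver's theorem from no new $\Pi^1_1$ consequences to all those of $\PiCA$.

The proof of (iii) uses only $\SIL_\Cantor$, $\PTT$ and $\BSig$, the last being equivalent to the infinite pigeonhole principle. Added to $\RCA$, each of these three true statements yields a theory that is $\Pi^0_2$-conservative over primitive recursive arithmetic. Together they prove the consistency of $\ATR$.

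\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|l}
 & over $\ACA$ & implies $\ACA$ & $\Pi^1_1$ consequences\\ \hline
$\PST$, $\PTT$ & $\ATR$ & no & with $\WKL$: those of $\RCA$\\
$\SIL_\Cantor$ & $\PiCA$ & no & with $\WKL$: those of $\RCA$\\
 & & & with $\WKL+\ISig$: those of $\RCA+\ISig$\\
$\SIL_\Baire$ & $\PiCA$ & no & with $\RCA+\BSig$: those of $\PiCA$
\end{tabular}
\caption{The equivalences over $\ACA$ are classical. The last two columns are Theorem \ref{main}.}
\label{summary}
\end{table}

There is no conflict with the lower bounds of \cite{KMP,CMV}. An instance of a Weihrauch problem is promised to be truly uncountable, while a model judges uncountability by its own points. The closed sets whose perfect subsets all compute $\emptyset'$ are countable in our $\omega$-models.

The closest precedent for this behavior is Shore's work \cite{Shore} on principles that are conservative over $\RCA$ and become theorems of hyperarithmetic analysis over $\ACA$. Sanders \cite{Sanders} has shown that a different, third order form of the perfect set theorem, where countability means having an injection into $\nats$, does not imply $\ATR$. The models we use for (i) are the generic models of $\WKL$ of Simpson, Tanaka and Yamazaki \cite{STY,SimpsonPi}. What is new is that they satisfy Silver's dichotomy. Since they contain no Cohen reals, the usual category arguments are not available, and we replace them by compactness and counting.

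We fix the statements and recall the generic models in \S\ref{background}. Part (i) is proved in \S\ref{cantor} and is used in \S\ref{pst} to prove (ii). Parts (iii) and (iv) occupy \S\ref{baire}, and \S\ref{problems} collects some questions.

\section{Background}\label{background}

\subsection{Sequences, trees and compactness}

Our reference for second order arithmetic is \cite{Simpson}. We write $\nats$ for the numbers of the theory and $\omega$ for the standard ones. The initial segment of $x$ of length $n$ is $x[n]$, the prefix relation is $\sqsubseteq$, and $[T]$ is the set of paths through a tree $T$. Through a pairing function we view a set or function $Y$ as a sequence of columns $(Y_e)_e$, and also as a double sequence $(Y_{e,m})_{e,m}$. The schemes of $\Sigma^0_2$ induction and $\Sigma^0_2$ bounding are $\ISig$ and $\BSig$.

By \emph{compactness} we mean the following theorems of $\WKL$ \cite[Lemmas IV.1.4 and VIII.2.4]{Simpson}.
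\begin{itemize}
\item An infinite tree bounded by a function has a path.
\item A decreasing sequence of nonempty, uniformly $\Pi^0_1$ subclasses of $\Cantor$ has nonempty intersection.
\item If $\psi$ is $\Pi^0_1$, then $(\exists X\in\Cantor)\psi$ is equivalent to a $\Pi^0_1$ formula with the same parameters.
\end{itemize}
In particular, emptiness of a $\Pi^0_1$ class is a $\Sigma^0_1$ property of its index.

A model is a pair $(M,S)$ with $S\subseteq\mathcal P(M)$, and we omit $M$ when it is fixed. By Harrington's theorem, every countable model of $\RCA$ extends to a countable model of $\WKL$ with the same $M$ \cite[Theorem IX.2.1]{Simpson}. To prove that $T'$ is $\Pi^1_1$-conservative over $T$, it suffices to find, for each countable $(M,S)\models T$ and $Z\in S$, a model $(M,N)\models T'$ with $Z\in N$.

\subsection{The statements}

A Polish space $\X$ is coded by the metric on a dense sequence $(a_n)_n$. A point is given by a \emph{name}, that is, an element of $\Baire$ coding a fast Cauchy sequence. There is a computable operation that turns every element of $\Baire$ into a name, and every name into a name of the same point. A \emph{Cantor map} is a continuous function $\Cantor\to\X$ with a modulus of uniform continuity.

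\begin{definition}
An equivalence relation on $\X$ has \emph{countably many classes} if some sequence of points meets every class. It has \emph{perfectly many classes} if there is a Cantor map $F$ such that $F(\alpha)$ and $F(\alpha')$ are inequivalent whenever $\alpha\ne\alpha'$.

The scheme $\SIL^\infty_\X$ says that every equivalence relation on $\X$ defined by a formula, with parameters, has countably many or perfectly many classes. Its restriction to $\Pi^1_1$ formulas is $\SIL_\X$.
\end{definition}

\begin{definition}
An \emph{analytic} set $A\subseteq\X$ consists of the points having a name $x$ such that $(\exists f\in\Baire)\theta(x,f)$, where $\theta$ is $\Pi^0_2$.

$\PST$ says that, for every $\X$ and every analytic $A\subseteq \X$, either some sequence of points of $\X$ includes all points of $A$, or there is an injective Cantor map into $A$. $\PTT$ says that, for every tree $T\subseteq\nats^{<\nats}$, either some sequence of functions includes all paths of $T$, or $T$ has a nonempty perfect subtree.
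\end{definition}

\begin{remark}\label{implications}
In $\Cantor$ and $\Baire$ we may use perfect trees in place of Cantor maps. Indeed, by searching for splittings, $\RCA$ obtains from a perfect tree an injective Cantor map into its body, and from an injective Cantor map $F$ a perfect tree whose paths are values of $F$. Hence $\RCA$ proves $\PST\to\PTT$.

It also proves $\SIL_\Baire\to\SIL_\X$, by pulling the relation back to $\Baire$. Finally it proves $\SIL_\Baire\to\PST$. For this, identify the pairs $(x,f)$ satisfying $\theta$ in which $x$ names the same point, and put all other pairs in one extra class. A Cantor map with inequivalent values avoids the extra class on one of the two halves of $\Cantor$.
\end{remark}

\begin{remark}
Suppose the countable alternative is strengthened to ask for a sequence consisting \emph{exactly} of the points of the set. Then $\ACA$ follows for a reason unrelated to perfect sets: one can enumerate any nonempty $\Pi^0_1$ subset of $\nats$.

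The Cantor-Bendixson theorem implies $\ACA$ under either reading. Given $f\colon\nats\to\nats$, take the closed set consisting of $0^\nats$, the points $0^n10^\nats$, and all extensions of $0^n10^s$ when $f(s)=n$. A perfect closed subset with countable remainder contains $0^n10^\nats$ iff $n$ is in the range of $f$, so this range is $\Delta^0_1$.
\end{remark}

\subsection{Generic models of $\WKL$}

The next proposition comes from forcing with $\Pi^0_1$ classes \cite{JS}, and its method is that of \cite{STY,SimpsonPi}. We include a proof because we need (ii) in this exact form.

\begin{proposition}\label{generic}
Let $(M,S)$ be a countable model of $\RCA$ and let $Z\in S$. There is a countable model $(M,N)$ with $Z\in N$ such that:
\begin{enumerate}[(i)]
\item $N\models\WKL$;
\item for every $A\in N$, every class of tuples of sets that is definable in $N$ from $A$, $Z$ and numbers is, in $N$, a union of $\Pi^0_1(A\oplus Z)$ classes;
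\item every function in $N$ is bounded by a $\Delta^0_1(Z)$ function;
\item if $S\models\ISig$, then $N\models\ISig$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Harrington's theorem we may assume $S\models\WKL$. For (iv) we only use induction for $\Sigma^0_2(Z)$ formulas, which this step preserves.

Fix set variables $v_i$, for $i\in\omega$. A \emph{condition} is a $\Pi^0_1$ formula in finitely many $v_i$, with $Z$ and numbers as parameters, that is satisfiable in $S$. Put $q\le p$ if $q$ implies $p$ in $S$. Let $\mathcal G$ be a filter meeting the countably many dense sets needed below. For $\ell\in M$, densely many conditions specify $v_i[\ell]$, so $\mathcal G$ determines sets $G_i\subseteq M$. Let $N=\{G_i:i\in\omega\}$. We can always add a conjunct $v_j=Z$ or $v_j=v_i$ with $v_j$ fresh. Hence $Z\in N$, and each member of $N$ has infinitely many indices.

We claim that for every $\Pi^0_1$ formula $p$ as above, satisfiable or not,
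\begin{equation}\label{truth}
p\text{ holds of }(G_i)_i\iff p\in\mathcal G.
\end{equation}
Write $p$ as $(\forall n)\theta(n)$ with $\theta$ bounded. Each instance $\theta(n)$ depends only on initial segments of the variables. If $p\in\mathcal G$, some condition of $\mathcal G$ below $p$ specifies these segments, so $\theta(n)$ holds of $(G_i)_i$. Conversely, every condition has an extension that implies either $p$ or some $\neg\theta(n)$. If $\mathcal G$ contains one of the second kind, then $p$ fails.

(i) Suppose $S$ satisfies $(\forall\bar X,\bar n)(\exists Y,\bar m)\psi$, with $\psi$ a $\Pi^0_1$ formula. Given a condition, variables $\bar v$ and numbers $\bar n$, we can add the conjunct $\psi(\bar v,\bar n,v_j,\bar m)$ for a fresh $v_j$ and suitable $\bar m$. So $N$ satisfies the same sentence. The instances of $\Sigma^0_1$ induction and of $\Sigma^0_1$ separation are logically equivalent to sentences of this form, if we allow blocks of number quantifiers. Together they imply $\WKL$ \cite[Lemma IV.4.4]{Simpson}.

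(ii) Define the forcing relation in the usual way, with set quantifiers ranging over the $v_i$. It is invariant under permutations of the variables, and a sentence is true in $N$ iff some member of $\mathcal G$ forces it.

Treating $A$ as one more coordinate, it suffices to consider a formula $\varphi(\bar X)$ whose only set parameter is $Z$. Suppose $\varphi$ holds of the tuple named by distinct variables $\bar v$, and let $p(\bar v,\bar w)\in\mathcal G$ force this. By compactness, $(\exists\bar Y)p(\bar X,\bar Y)$ defines in $N$ a $\Pi^0_1(Z)$ class containing the given tuple. Take any member of this class together with witnesses $\bar Y$, and name them by distinct variables $\bar v',\bar w'$. By \eqref{truth} we have $p(\bar v',\bar w')\in\mathcal G$, and by invariance this condition forces $\varphi(\bar v')$. So every member of the class satisfies $\varphi$.

(iii) By (ii), the graph of a function in $N$ lies in a $\Pi^0_1(Z)$ class $P$ that consists of graphs of total functions. By compactness, for each $n$ there is $b$ such that all members of $P$ have value less than $b$ at $n$. This property of $(n,b)$ is $\Sigma^0_1(Z)$, so we can search for $b$.

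(iv) Fix a condition $p$, a $\Pi^0_1$ formula $\psi(i,m,\bar v)$ and $b\in M$. Consider the $M$-finite functions $s$, with domain contained in $[0,b)$, such that
\[p\wedge(\forall i\in\operatorname{dom}s)\psi(i,s(i),\bar v)\]
is satisfiable. Satisfiability is $\Pi^0_1(Z)$, so by $\Sigma^0_2(Z)$ induction there is such an $s$ of largest size. If the resulting condition is in $\mathcal G$, then \eqref{truth} and maximality show that $\{i<b:(\exists m)\psi\}$ equals $\operatorname{dom}s$ in $N$. Thus bounded $\Sigma^0_2$ sets are $M$-finite, which gives $\ISig$.
\end{proof}

\section{Silver's theorem in $\Cantor$}\label{cantor}

We show that the models of Proposition \ref{generic} satisfy $\SIL^\infty_\Cantor$. Given a relation with uncountably many classes, we build finite grids of points on which every closed part of the relation has small density. A counting argument then gives finite approximations to a perfect set that avoids all these parts.

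\subsection{A counting lemma}

A \emph{level map} is a function $t$ from binary strings to strings that preserves length and $\sqsubseteq$. Its domain consists either of all binary strings or of those of length at most some $n$. In the first case it induces the Cantor map $\alpha\mapsto\bigcup_nt(\alpha[n])$.

The following lemma is a finite form of Mycielski's theorem for measure \cite{Mycielski}. The doubling step is the classical argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. It is essential that the numbers $k_j$ depend on neither $\Omega$ nor $n$.

\begin{lemma}[$\RCA$]\label{counting}
There is a primitive recursive sequence $(k_j)_{j\ge1}$ of positive integers with the following property. Let $\Omega$ be a nonempty finite set, let $c\colon\Omega\to\{0,1\}^n$, and let $B_1,\dots,B_n\subseteq\Omega^2$ satisfy $|B_j|\le|\Omega|^2/k_j$. Then there are a level map $t$ and elements $a_u\in\Omega$, for $u\in\{0,1\}^n$, such that $c(a_u)=t(u)$ and
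\[u[j]\ne v[j]\implies(a_u,a_v)\notin B_j\qquad(1\le j\le n).\]
\end{lemma}

\begin{proof}
Put $\delta_0=1$ and
\[\varepsilon_i=\delta_i^{\,2^{2^i}},\qquad k_{i+1}=2\cdot4^{i+1}/\varepsilon_i,\qquad\delta_{i+1}=\varepsilon_i\,2^{-1-2^{i+1}}.\]
For $i\le n$ we define $t$ on $\{0,1\}^i$ and a set $S_i\subseteq\Omega^{\{0,1\}^i}$ of density at least $\delta_i$. Every tuple $(a_u)_u\in S_i$ will satisfy $c(a_u)[i]=t(u)$, and the displayed implication for $j\le i$. Start with $S_0=\Omega$.

If $S\subseteq\Omega\times\Omega^r$ has density $\delta$, then by the Cauchy-Schwarz inequality
\[\{(a,a',\bar b):(a,\bar b)\in S\text{ and }(a',\bar b)\in S\}\]
has density at least $\delta^2$. Apply this in turn to each of the $2^i$ coordinates of $S_i$. We obtain a set of tuples $(a_w)_{w\in\{0,1\}^{i+1}}$ of density at least $\varepsilon_i$. In each of them, every choice of one of $a_{u0},a_{u1}$ for each $u$ gives a member of $S_i$. These tuples satisfy the implication for $j\le i$, because $w[j]\ne w'[j]$ allows us to choose both $a_w$ and $a_{w'}$.

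Discard the tuples in which $(a_w,a_{w'})\in B_{i+1}$ for some $w\ne w'$. They have density at most $4^{i+1}/k_{i+1}=\varepsilon_i/2$. Partition the remaining tuples according to the $2^{i+1}$ bits $c(a_w)(i)$, and let $S_{i+1}$ be a largest piece. It has density at least $\delta_{i+1}$, and $t(w)=c(a_w)[i+1]$ does not depend on the tuple chosen in it.

Any member of $S_n$ is as required.
\end{proof}

\subsection{The dichotomy}

In this subsection we reason inside a model $N$ given by Proposition \ref{generic}. Let $E$ be a definable equivalence relation on $\Cantor$ that does not have countably many classes. Absorbing the set parameters of $E$ into $Z$, we have that every class definable from $E$ is a union of $\Pi^0_1(Z)$ classes.

Every sequence misses some equivalence class. We first show that a single closed relation witnesses this for all sequences. The proof adapts Kripke's construction of flexible predicates \cite{Kripke}.

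\begin{lemma}\label{escape}
There are uniformly $\Pi^0_1(Z)$ relations $R_m\subseteq\Cantor\times\Cantor$, all disjoint from $E$, such that for every sequence $(y_m)_m$ there is $x$ with $(\forall m)R_m(y_m,x)$.
\end{lemma}

\begin{proof}
Let $D$ be the class of all $Y\in\Cantor$ such that, for every $e$, if $\Phi^Z_e(0)$ halts and outputs a binary string $\sigma$, then $\sigma\sqsubseteq Y_e$. This is a $\Pi^0_1(Z)$ class, and it is nonempty by compactness.

Choose $Y\in D$ and $x$ inequivalent to all $Y_{e,m}$. The class of all such pairs $(Y,x)$ is definable and nonempty, so it has a nonempty $\Pi^0_1(Z)$ subclass $Q$. By the recursion theorem there is $e$ such that $\Phi_e^Z(0)$ searches for a binary string $\sigma$ with
\[\{(Y,x)\in Q:\sigma\sqsubseteq Y_e\}=\emptyset,\]
and outputs the first one found. If it output $\sigma$, then every $(Y,x)\in Q$ would have $\sigma\sqsubseteq Y_e$, since $Y\in D$. This contradicts $Q\neq\emptyset$.

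So there is no such $\sigma$. By compactness, every element of $\Cantor$ equals $Y_e$ for some $(Y,x)\in Q$. Define
\[R_m(y,x)\iff(\exists Y)\big((Y,x)\in Q\wedge Y_{e,m}=y\big).\]
These relations are uniformly $\Pi^0_1(Z)$ by compactness, and they have both required properties.
\end{proof}

Fix these relations and the sequence $(k_j)_j$ of Lemma \ref{counting}. Let $(P_e)_e$ be the standard enumeration of the $\Pi^0_1(Z)$ subclasses of $\Cantor\times\Cantor$. Write $P_e[s]\subseteq\{0,1\}^s\times\{0,1\}^s$ for level $s$ of the $Z$-computable tree that defines $P_e$.

\begin{definition}
A set $C\subseteq\{0,1\}^s\times\{0,1\}^s$ is \emph{$j$-small} if there are no $i<k_j$ and $x,y,z\in\Cantor$ such that $R_{\langle j,i\rangle}(y,x)$ holds and both $(y[s],z[s])$ and $(x[s],z[s])$ belong to $C$.
\end{definition}

By compactness, this is a $\Sigma^0_1(Z)$ property of $(C,j)$.

\begin{lemma}\label{small}
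If $P_e\subseteq E$, then for every $j\ge 1$ there is $s$ such that $P_e[s]$ is $j$-small.
\end{lemma}

\begin{proof}
Otherwise compactness gives $i<k_j$ and $x,y,z$ such that $R_{\langle j,i\rangle}(y,x)$ holds and $(y,z),(x,z)\in P_e$. Then $y\E z$ and $x\E z$, so $y\E x$. But $R_{\langle j,i\rangle}$ is disjoint from $E$.
\end{proof}

\begin{lemma}\label{grid}
For every $n$ there is a nonempty finite family $(x_a)_{a\in\Omega}$ in $\Cantor$ such that, whenever $1\le j\le n$ and $C\subseteq\{0,1\}^s\times\{0,1\}^s$ is $j$-small,
\[\big|\{(a,b)\in\Omega^2:(x_a[s],x_b[s])\in C\}\big|\le|\Omega|^2/k_j.\]
\end{lemma}

\begin{proof}
Let $\Omega=\prod_{j=1}^n\{0,\dots,k_j-1\}$. We choose the family so that $R_{\langle j,a(j)\rangle}(x_a,x_b)$ holds whenever $a$ and $b$ differ only at coordinate $j$ and $a(j)<b(j)$.

Proceed in lexicographic order. When we reach $b$, each index $m=\langle j,i\rangle$ corresponds to at most one earlier element $a$, obtained from $b$ by lowering coordinate $j$ to $i$. Put $y_m=x_a$ for these indices and $y_m=0^\nats$ for the others, and take $x_b$ from Lemma \ref{escape}. The induction is available, because the existence of a suitable family on the first $r$ elements of $\Omega$ is $\Pi^0_1$ by compactness.

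Now let $C$ be $j$-small and fix $b$. The lines in direction $j$ partition $\Omega$ into sets of size $k_j$. Each line contains at most one $a$ with $(x_a[s],x_b[s])\in C$. Summing over $b$ gives the bound.
\end{proof}

\begin{theorem}\label{silvercantor}
Every model given by Proposition \ref{generic} satisfies $\SIL^\infty_\Cantor$.
\end{theorem}

\begin{proof}
We show that the relation $E$ above has perfectly many classes. Fix a computable function $j\mapsto e(j)$ that takes every value infinitely often. For each $j\ge1$, search for $s$ such that $P_{e(j)}[s]$ is $j$-small. If the search succeeds, let $s_j$ be the value found and put $C_j=P_{e(j)}[s_j]$. Call $j$ \emph{active at $n$} if the search succeeds within $n$ steps and $j,s_j\le n$.

We look for a level map $t$, with binary values, such that
\begin{equation}\label{req}
(t(u)[s_j],t(v)[s_j])\notin C_j\quad\text{whenever $|u|=|v|=n$, $j$ is active at $n$, and }u[j]\ne v[j].
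\end{equation}
The finite level maps satisfying \eqref{req} form a bounded $Z$-computable tree. To see that it has a node of height $n$, take $(x_a)_{a\in\Omega}$ from Lemma \ref{grid} and let $c(a)=x_a[n]$. Put
\[B_j=\{(a,b):(x_a[s_j],x_b[s_j])\in C_j\}\]
if $j$ is active at $n$, and $B_j=\emptyset$ otherwise. Lemma \ref{counting} gives a level map that satisfies \eqref{req} at length $n$, and hence at all smaller lengths. By compactness there is a total level map satisfying \eqref{req}. Let $F$ be the induced Cantor map.

Suppose that $\alpha\ne\alpha'$ and $F(\alpha)\E F(\alpha')$. Since $E$ is a union of $\Pi^0_1(Z)$ classes, there is $e$ with $(F(\alpha),F(\alpha'))\in P_e\subseteq E$. Choose $j$ with $e(j)=e$ and $\alpha[j]\ne\alpha'[j]$. By Lemma \ref{small}, $j$ is active at some $n$. But $(F(\alpha)[s_j],F(\alpha')[s_j])\in C_j$, which contradicts \eqref{req} for $\alpha[n]$ and $\alpha'[n]$.
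\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Both conservation statements follow from Proposition \ref{generic} and Theorem \ref{silvercantor}. For the $\omega$-model, take $M=\omega$ and $Z=\emptyset$. Every function in $N$ then has a computable bound, so $\emptyset'\notin N$.
\end{proof}

The scheme has false instances, such as the one for isomorphism of well-orders. Its instances for Silver's theorem are of course true.

\section{The perfect set theorem in arbitrary Polish spaces}\label{pst}

The models of \S\ref{cantor} do not satisfy $\PTT$, because $\PTT$ yields a sequence of functions that includes all $Z$-computable ones. We add such sequences without adding new points to countable analytic sets.

For models $S\subseteq S'$ of $\RCA$ with the same $M$, write $S\prec S'$ if every $\Pi^0_2$ formula with parameters from $S$ that is satisfied by a function in $S'$ is satisfied by a function in $S$. By Skolemization, it suffices to check this for the formulas $f\in[T]$, where $T\in S$ is a tree on $\nats$. The relation $\prec$ is transitive.

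\begin{lemma}\label{listing}
Let $(M,S)$ be a countable model of $\RCA$. There is $d\colon M\to M$ such that every function in $S$ is a column of $d$, the $\Delta^0_1(d)$ sets form a model $S[d]$ of $\RCA$, and $S\prec S[d]$.
\end{lemma}

\begin{proof}
We use the forcing familiar from the construction of exact pairs. A condition is $p=(\sigma,H)$. Here $\sigma$ is an $M$-finite string, and $H$ assigns functions in $S$ to a standard finite number of columns, consistently with $\sigma$. Extensions extend both parts.

Let $T_p\in S$ be the tree of strings compatible with $\sigma$ and $H$. It has no leaves, and any of its nodes extending $\sigma$ can replace $\sigma$. Let $d$ be sufficiently generic. Its initial segments are coded in $M$. Every function in $S$ is a column of $d$, since it can be assigned to a column that $p$ does not mention.

Consider a $\Sigma^0_1(d)$ formula $(\exists s)\theta(n,d[s])$, a bound $b$ and a condition $p$. By $\Sigma^0_1$ induction in $S$, some $\tau\in T_p$ extending $\sigma$ maximizes the size of
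\[\{n<b:(\exists s\le|\tau|)\theta(n,\tau[s])\}.\]
Then $(\tau,H)$ forces that the formula defines exactly this $M$-finite set below $b$. So $\Sigma^0_1(d)$ induction holds, and $S[d]\models\RCA$ by \cite[Lemma IX.1.8]{Simpson}.

Suppose that $\Phi^d_e$ is total and satisfies a $\Pi^0_2$ formula with parameters from $S$. Write this whole assertion as $(\forall n)(\exists s)\theta(n,d[s])$, with $\theta$ decidable from a member of $S$ and closed under extension of the string. Densely many conditions $p$ have one of two properties:
\begin{itemize}
\item for some $n$, no node of $T_p$ satisfies $\theta(n,\cdot)$;
\item for every $n$, the nodes satisfying $\theta(n,\cdot)$ are dense in $T_p$.
\end{itemize}
The generic filter must contain a condition of the second kind. In $S$ we can build by recursion a path $d'$ through $T_p$ that meets all these dense sets. Then $\Phi_e^{d'}\in S$ satisfies the given formula.
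\end{proof}

\begin{theorem}\label{pstmodel}
Every model $N_0$ given by Proposition \ref{generic} has an extension $N\models\WKL+\PST$ with $N_0\prec N$.
\end{theorem}

\begin{proof}
Given $N_i$, take $d_i$ from Lemma \ref{listing}. Then take $N_{i+1}$ from Proposition \ref{generic}, applied to $N_i[d_i]$ and $Z=d_i$. Thus $N_i\subseteq N_i[d_i]\subseteq N_{i+1}$.

We check that $N_i\prec N_{i+1}$. Suppose $T\in N_i$ has a path in $N_{i+1}$. By Proposition \ref{generic}(iii), some $g\in N_i[d_i]$ is such that $T$ has nodes of every length bounded by $g$. Since $N_i\prec N_i[d_i]$, there is such a $g$ in $N_i$. By compactness $T$ has a path in $N_i$.

Hence $N=\bigcup_iN_i$ is a model of $\WKL$, and $N_i\prec N$ for every $i$. Let $A\subseteq\X$ be analytic, defined by $(\exists f)\theta(x,f)$, with all parameters in $N_i$. Let $\rho$ be the metric of $\X$, and define an injection $h\colon\X\to[0,1]^\nats$ by $h(x)=(\min\{1,\rho(x,a_n)\})_n$. For $b\in\Cantor$, let $r(b)\in[0,1]^\nats$ be the sequence of reals whose binary expansions are the columns of $b$. In $\WKL$ the map $r$ is onto. If $r(b)=h(x)$, then $b$ computes a name of $x$, by searching for small coordinates of $r(b)$.

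Call $w=b\oplus c\in\Cantor$ \emph{good} if $c$ is the graph of a function $x\oplus f$, where $x$ is a name, $\theta(x,f)$ holds, and $r(b)=h(x)$. This is a $\Pi^0_2$ property. Let $E$ identify two good elements when they name the same point, and let the other elements form one class. We apply Theorem \ref{silvercantor} to $E$ in $N_i$.

Suppose first that $N_i$ contains a Cantor map $F$ with pairwise inequivalent values. After restricting $F$ to a half of $\Cantor$, all its values in $N_i$ are good. Since $N_i\prec N$, in $N$ there is no $\alpha$ such that $F(\alpha)$ is not good. For the same reason there is no pair $\alpha\ne\alpha'$ such that $F(\alpha)$ and $F(\alpha')$ name the same point. So in $N$ the point named by $F(\alpha)$ defines a continuous injection of $\Cantor$ into $A$. By $\WKL$ it has a modulus of uniform continuity.

Otherwise $N_i$ contains a sequence $(b_m\oplus c_m)_m$ that meets every class. Then no name $x$ and function $f$ in $N_i$ satisfy
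\[\theta(x,f)\wedge(\forall m)\big(h(x)\ne r(b_m)\big).\]
This formula is $\Pi^0_2$, so it has no solution in $N$ either. Therefore every point of $A$ in $N$ has a name computable from some $b_m$. This name lies in $N_i$, so it is a column of $d_i$. Turning all columns of $d_i$ into names gives a sequence in $N$ that includes every point of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Conservation follows from Theorem \ref{pstmodel} and Remark \ref{implications}. For the $\omega$-model, start from an $\omega$-model $N_0$ that omits $\emptyset'$. Since $\emptyset'$ is a $\Pi^0_2$ singleton and $N_0\prec N$, the model $N$ omits it too.
\end{proof}

\section{Silver's theorem in $\Baire$ and in other spaces}\label{baire}

\subsection{The $\Pi^1_1$ consequences}

We now combine the principles of the last two sections. The first step of the next proof, a collapse of the arithmetical hierarchy, is known from the study of the domination principle \cite{HJS,HRSZ}.

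\begin{theorem}\label{strength}
Let $(M,N)\models\RCA+\BSig+\PTT+\SIL_\Cantor$, and let $N^*$ consist of the sets that are arithmetically definable with parameters from $(M,N)$. Then $(M,N^*)\models\PiCA$.
\end{theorem}

\begin{proof}
Consider a formula $(\forall k)(\exists s)\theta(n,k,s)$, with $\theta$ bounded and parameters from $N$. Let $T$ consist of the empty string and the strings $\langle n,s_0,\dots,s_{r-1}\rangle$ in which each $s_k$ is the least $s$ with $\theta(n,k,s)$. This tree branches only at the root. By $\PTT$, some sequence $(f_m)_m\in N$ includes all its paths. The given formula is then equivalent to the $\Sigma^0_2$ formula
\[(\exists m)\big(f_m(0)=n\wedge f_m\in[T]\big).\]

So the $\Sigma^0_2$ relations on $M$, with parameters from $N$, are closed under complement. It follows that every member of $N^*$ is $\Delta^0_2$. Since $\BSig$ implies induction for $\Delta^0_2$ sets \cite{HP}, we get $N^*\models\ACA$. Moreover, every member of $N^*$ has the form
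\[A_Y=\{n:(\exists i)(\forall j)\,\langle n,i,j\rangle\in Y\}\]
for some $Y\in N$.

By \cite[Lemma VI.1.1]{Simpson}, it remains to show that for every sequence of trees $(T_k)_k\in N^*$, the set of $k$ such that $T_k$ has a path in $N^*$ belongs to $N^*$. Work in $N$, and call $0^k1Y\in\Cantor$ \emph{successful} if $A_Y$ is the graph of a path through $T_k$. This property is arithmetical.

Declare $0^k1Y$ and $0^{k'}1Y'$ equivalent if $k=k'$ and both or neither are successful, and put $0^\nats$ in a class of its own. This relation does not have perfectly many classes. Indeed, an injective Cantor map takes three values with the same prefix $0^k1$, and two of them are equivalent. By $\SIL_\Cantor$, some sequence $(w_m)_m\in N$ meets every class. Now $T_k$ has a path in $N^*$ iff some $w_m$ extends $0^k1$ and is successful. This condition is arithmetical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
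By Remark \ref{implications}, Theorem \ref{strength} applies to every model $N$ of $\RCA+\BSig+\SIL_\Baire$. A $\Pi^1_1$ sentence true in $N^*$ is true in $N$. Conversely, $\PiCA$ proves $\SIL_\Baire$ \cite[\S VI.3]{Simpson}, as well as $\WKL+\ISig$.
\end{proof}

\subsection{An $\omega$-model}

In view of Theorem \ref{strength}, an $\omega$-model of $\SIL_\Baire$ must be rich. We add every real that can be added by a forcing of a certain harmless kind, and then transfer the true Silver theorem to the resulting model.

The existence of a countable $\omega$-model as in Theorem \ref{main}(iv) is a $\Sigma^1_1$ statement. By absoluteness and the L\"owenheim-Skolem theorem, it suffices to find a model of any size in a forcing extension. We may assume that the ground model $V$ satisfies the continuum hypothesis. For a Turing ideal $I$, we write $I[y]$ for the ideal generated by $I$ and $y$.

\begin{definition}
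A \emph{pointed forcing} is a pair $\bP=(P,\dot y)$, where $P$ is a countable forcing notion and $\dot y$ is a name for an element of $\omega^\omega$, the \emph{generic real}. For $p\in P$, let
\[T_p=\{\sigma:(\exists q\le p)\ q\Vdash\sigma\sqsubseteq\dot y\}.\]
We call $\bP$ \emph{$I$-tame} if, for densely many $p$, the tree $T_p$ is c.e.\ in a member of $I$.
\end{definition}

We take $P$ to be a preorder on $\omega$, so that pointed forcings are coded by reals. For countable $I$, tameness is a Borel property of the code. It persists when $I$ grows, and when $\bP$ is replaced by its restriction $\bP\res p$ below a condition. The forcing of Lemma \ref{listing}, over a countable ideal $I$, is $I$-tame.

\begin{lemma}\label{iteration}
Let $P_\delta$ be a finite support iteration of pointed forcings, of countable length $\delta$. Let $J_\xi$ be the ideal generated by $I$ and the generic reals of the stages below $\xi$. Suppose that the iterand at each stage $\xi$ is forced to be $J_\xi$-tame. Then $(P_\delta,\dot z)$ is $I$-tame for every name $\dot z$ for a member of $J_\delta$.
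\end{lemma}

\begin{proof}
We use induction on $\delta$, the case $\delta=0$ being clear. Let $\delta$ be a limit. Densely many conditions lie in some $P_\xi$, with $\xi<\delta$, and force $\dot z$ to equal a $P_\xi$-name for a member of $J_\xi$. For such conditions and their extensions in $P_\xi$, the tree is the same whether computed in $P_\xi$ or in $P_\delta$. So the induction hypothesis applies.

Let $\delta=\xi+1$, and let $\dot y$ be the last generic real. Any condition has an extension $(p,q)$ with the following properties, for some indices $e,i$ and some $P_\xi$-name $\dot w$ for a member of $J_\xi$:
\begin{itemize}
\item $(p,q)$ forces $\dot z=\Phi_e^{\dot w\oplus\dot y}$;
\item $p$ forces that the tree $T_q$ for $\dot y$ is the c.e.\ set $W_i^{\dot w}$;
\item the tree $T_p$ for $\dot w$ is c.e.\ in a member of $I$.
\end{itemize}
The last property comes from the induction hypothesis. Some extension of $(p,q)$ forces $\sigma\sqsubseteq\dot w$ and $\tau\sqsubseteq\dot y$ iff there is $\sigma'\in T_p$ extending $\sigma$ with $\tau\in W_i^{\sigma'}$. So the set of such pairs $(\sigma,\tau)$ is c.e.\ in a member of $I$. Applying $\Phi_e$ to them enumerates the tree $T_{(p,q)}$ for $\dot z$.
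\end{proof}

We now perform a finite support iteration of length $\omega_1$, with intermediate models $V_\gamma$. At stage $\gamma$ we use an $I_\gamma$-tame pointed forcing from $V_\gamma$, with generic filter $G_\gamma$ and generic real $y_\gamma$. Here $I_\gamma$ is the Turing ideal generated by the earlier generic reals, so $I_0$ consists of the computable ones. The iteration is ccc. By the usual bookkeeping we can arrange that
\begin{equation}\label{book}
\text{each $I_\beta$-tame pointed forcing in $V_\beta$, for $\beta<\omega_1$, is used at unboundedly many stages.}
\end{equation}

Let $N=\bigcup_{\gamma<\omega_1}I_\gamma$. Every countable subset of $N$ lies in some $I_\gamma$. Hence, by \eqref{book} for the forcing of Lemma \ref{listing}, it is included in a sequence that belongs to $N$. We also reserve unboundedly many stages $\gamma$ for that forcing over $I_\gamma$ itself. At such a stage, $y_\gamma$ computes every member of $I_{\gamma+1}$.

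\begin{lemma}\label{factor}
Let $\gamma_1,\dots,\gamma_r\ge\beta$, with $r\ge0$, be distinct stages at which $I_\beta$-tame forcings from $V_\beta$ are used. Then $G_{\gamma_1},\dots,G_{\gamma_r}$ are mutually generic over $V_\beta$. Every $z\in N$ is the generic real of an $I_\beta[y_{\gamma_1},\dots,y_{\gamma_r}]$-tame forcing over $V_\beta[G_{\gamma_1},\dots,G_{\gamma_r}]$.
\end{lemma}

\begin{proof}
Choose a countable $\delta$, above $\beta$ and all $\gamma_i$, with $z\in I_\delta$. Below some condition in the generic filter, the iterands at the stages $\gamma_i$ are fixed members of $V_\beta$. Below this condition, the iteration from $\beta$ to $\delta$ can be rearranged as the product of these iterands followed by the iteration of the others. The others remain tame, since the rearrangement only enlarges the ideals that precede them. Apply Lemma \ref{iteration}.
\end{proof}

\begin{theorem}\label{silverbaire}
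$N\models\SIL_\Baire$.
\end{theorem}

\begin{proof}
Let $E$ be an equivalence relation in $N$ whose complement is defined by $(\exists z)\theta(x,x',z)$, with $\theta$ arithmetical. Fix $\beta$ such that $I=I_\beta$ contains the parameters. In this proof a \emph{tame forcing}, without qualification, is an $I$-tame pointed forcing in $V_\beta$. A \emph{tame stage} is a stage $\gamma\ge\beta$ at which a tame forcing is used. For $y=x\oplus u$ we write $y^0=x$.

\smallskip
\emph{Step 1: an absolute substitute for inequivalence.}
Write $y\perp y'$ if some $I[y,y']$-tame pointed forcing $(R,\dot z)$ forces $\theta(y^0,(y')^0,\dot z)$. Forcing an arithmetical statement is a Borel property of the codes. So $\perp$ is an analytic relation, with parameters in $V_\beta$, and it is absolute.

If $y,y'\in N$ and $y\perp y'$, then $y^0$ and $(y')^0$ are inequivalent, because \eqref{book} puts a witness into $N$. The converse holds in the following two cases:
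\begin{enumerate}[(a)]
\item $y=y_\gamma$ and $y'=y_{\gamma'}$, for distinct tame stages $\gamma,\gamma'$;
\item $I[y]=I_{\gamma+1}$ for some $\gamma\ge\beta$, and $y'=y_{\gamma'}$ for a tame stage $\gamma'>\gamma$.
\end{enumerate}
To see this, apply Lemma \ref{factor} over $V_\beta$ in case (a) and over $V_{\gamma+1}$ in case (b). A witness $z\in N$ is the generic real of an $I[y,y']$-tame forcing, which we restrict to a condition that forces $\theta$.

For tame forcings $\bP$ and $\bQ$, write $\bP\perp\bQ$ if $P\times Q$ forces that the two generic reals are related by $\perp$. Write $\bP\sim\bQ$ if it forces that they are not. Forcing with a countable partial order is a category quantifier. So, on codes, $\perp$ is analytic and $\sim$ is coanalytic \cite[Theorem 29.22]{Kechris}.

The relation $\sim$ is transitive. Suppose that $\bP\sim\bQ\sim\bR$, but $\bP\res p\perp\bR\res r$ for some $p$ and $r$. Take three distinct tame stages that use $\bP\res p$, $\bQ$ and $\bR\res r$. By (a), the three resulting points contradict the transitivity of $E$. The same argument with two stages shows that $\sim$ is symmetric.

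Call $\bP$ a \emph{pin} if $\bP\sim\bP$. This adapts a notion from the theory of definable equivalence relations \cite{Stern,Kanovei}. A pin is $\sim$-equivalent to all its restrictions. Therefore two pins that are not $\sim$-equivalent are related by $\perp$.

\smallskip
\emph{Step 2: if $\bP\perp\bP$ for some tame $\bP$, then $E$ has perfectly many classes.}
We add a perfect set of mutually generic filters for $\bP=(P,\dot y)$. A condition consists of a level map $t$ on the strings of length at most $n$, together with conditions $p_u\in P$, for $u\in\{0,1\}^n$, such that $p_u\Vdash t(u)\sqsubseteq\dot y$. An extension has $t'\supseteq t$ and $p'_v\le p_{v[n]}$. The generic real codes a total level map, which induces a Cantor map $F$.

This forcing is tame. Densely often each $T_{p_u}$ is c.e.\ in a member of $I$. The possible extensions of $t$ are then exactly the level maps $t'\supseteq t$ with $t'(v)\in T_{p_{v[n]}}$ for $|v|\ge n$.

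By \eqref{book}, $N$ contains such an $F$. Let $D\subseteq P\times P$ be open dense and in $V_\beta$. Any condition has extensions of arbitrarily large height in which $(p_u,p_v)\in D$ for all $u\ne v$. Hence, for all $\alpha\ne\alpha'$, the reals $F(\alpha)$ and $F(\alpha')$ come from a $P\times P$-generic filter over $V_\beta$. So $F(\alpha)\perp F(\alpha')$. By Step 1, the Cantor map $\alpha\mapsto F(\alpha)^0$ has pairwise inequivalent values in $N$.

\smallskip
From now on, assume that no tame $\bP$ satisfies $\bP\perp\bP$.

\smallskip
\emph{Step 3: there are countably many pins up to $\sim$.}
Work in $V_\beta$. For every tame $\bP$, the conditions $p$ such that $\bP\res p$ is a pin are dense. Indeed, our assumption gives, below any condition, $p$ and $p'$ with $\bP\res p\sim\bP\res p'$. By symmetry and transitivity, $\bP\res p$ is a pin.

By number uniformization for coanalytic sets \cite[Theorem 35.1]{Kechris}, there is a Borel map $\bP\mapsto\bP^*$ that selects a restriction of $\bP$ which is a pin. So $\bP^*\sim\bQ^*$ defines a coanalytic equivalence relation on the Borel set of codes of tame forcings.

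Suppose it has uncountably many classes. By Silver's theorem, there is a Borel family $(\bP_c)_{c\in2^\omega}$ of tame forcings with $\bP_c\perp\bP_{c'}$ for all $c\ne c'$. This assertion is $\Pi^1_2$, so it persists in forcing extensions by Shoenfield's theorem. Let $\bP$ add a Cohen real $c$ and then force with $\bP_c$, and let its generic real be that of $\bP_c$ alone. Giving the Cohen step a constant generic real, we see from Lemma \ref{iteration} that $\bP$ is tame. Mutually generic Cohen reals are distinct, so $\bP\perp\bP$, contrary to our assumption.

Hence there are pins $\bQ_n$, for $n\in\omega$, such that every pin is $\sim$-equivalent to one of them.

\smallskip
\emph{Step 4: $E$ has countably many classes.}
Let $\gamma_n$ be a tame stage that uses $\bQ_n$, and put $x_n=y_{\gamma_n}^0$. Some sequence in $N$ includes all $x_n$, so it suffices to show that they meet every class.

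Given $x\in N$, choose $\gamma\ge\beta$ such that $x\in I_\gamma$ and $y_\gamma$ computes every member of $I_{\gamma+1}$. Let $y=x\oplus y_\gamma$, so that $I[y]=I_{\gamma+1}$. By Lemma \ref{iteration}, $y$ is the generic real of a tame forcing $\bP$, namely the iteration from $\beta$ to $\gamma+1$ with a name for $y$. By Step 3, its generic filter contains some $p$ with $\bP\res p\sim\bQ_n$ for some $n$.

Take a stage $\gamma'>\gamma,\gamma_n$ that uses $\bQ_n$. The filter $G_{\gamma'}$ is generic over $V_{\gamma+1}$, so $y\perp y_{\gamma'}$ fails. By (b) we get $x\E y^0_{\gamma'}$. Since $\bQ_n$ is a pin, (a) gives $y^0_{\gamma'}\E x_n$. Thus $x\E x_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The Turing ideal $N$ is a model of $\RCA$, and it satisfies $\SIL_\Baire$ by Theorem \ref{silverbaire}. Let $z\in N$ be a path through a computable tree $T$. By Lemma \ref{factor} with $\beta=r=0$, it is the generic real of an $I_0$-tame forcing. So some condition $p$ forces the generic real to be in $[T]$ and has a c.e.\ tree $T_p$. Then $T_p\subseteq T$ is nonempty and has no leaves, so it has a computable path.
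\end{proof}

By Remark \ref{implications}, this model satisfies the perfect set theorem and Silver's theorem in every Polish space.

\subsection{Other spaces}

As in \cite[\S 5.3]{CMV}, the relevant distinction is between effective forms of $\sigma$-compactness and of its failure.

\begin{proposition}[$\WKL$]
Let $\X$ be a Polish space.
\begin{enumerate}[(i)]
\item If $\X$ is covered by the ranges of a sequence of Cantor maps, then $\SIL_\Cantor$ implies $\SIL_\X$, and likewise for the full schemes.
\item If $\X$ has a closed subspace homeomorphic to $\Baire$, then $\SIL_\X$ is equivalent to $\SIL_\Baire$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(\pi_n)_n$ be the maps. Pull the relation back along $0^n1\alpha\mapsto\pi_n(\alpha)$, and put $0^\nats$ in its own class. If $(w_m)_m$ meets every class, use the points $\pi_n(\alpha)$ for all $n$ and all tails $\alpha$ of the $w_m$. If there is a Cantor map with inequivalent values, restrict it to a cylinder on which $n$ is constant, and pass to $\X$ through $\pi_n$.

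(ii) One direction is in Remark \ref{implications}. For the other, move the relation to the subspace, and make its complement one class. A Cantor map with inequivalent values lands in the subspace on a half of $\Cantor$, and we compose it with the inverse homeomorphism. Given instead a sequence that meets every class, evaluate the inverse homeomorphism on each term. Continue the output with zeros if the term is seen to lie outside the subspace.
\end{proof}

So, over $\WKL+\ISig$, Silver's theorem for $\mathbb R^d$ is $\Pi^1_1$-conservative, while for the irrationals it has all the $\Pi^1_1$ consequences of $\PiCA$.

\section{Open problems}\label{problems}

The model of Theorem \ref{silverbaire} is built so as to avoid weak K\"onig's lemma, while the proof of Theorem \ref{silvercantor} depends on it.

\begin{problem}
Does $\WKL+\SIL_\Baire$ imply $\ACA$?
\end{problem}

In Theorem \ref{strength}, bounding is needed only to obtain induction for the sets in $N^*$.

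\begin{problem}
What are the $\Pi^1_1$ consequences of $\RCA+\SIL_\Baire$? Does this theory prove $\BSig$?
\end{problem}

Arithmetical comprehension raises the perfect tree theorem to $\ATR$, and weak K\"onig's lemma does not. It is natural to ask about other principles below $\ACA$.

\begin{problem}
Does $\PTT$, together with Ramsey's theorem for pairs, imply $\ATR$ over $\RCA$?
\end{problem}

\end{document}
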